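\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rdist}{rdist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of endpoint compactness]
{A short proof of endpoint compactness of singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Perfekt, Pott and Villarroya that
characterizes the Calder\'on-Zygmund operators which are compact from
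$L^\infty(\R)$ into $\CMO(\R)$. One truncation of the kernel splits the
operator into a compact integral operator and a remainder whose norm is
small by the classical $T(1)$ theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V}, Villarroya found the counterpart for compactness of the $T(1)$
theorem of David and Journ\'e \cite{DJ}. His criterion for compactness on
$L^p(\R)$ asks for a vanishing form of each classical hypothesis: a compact
Calder\'on-Zygmund kernel, weak compactness, and $T(1),T^*(1)\in\CMO(\R)$.
Perfekt, Pott and Villarroya \cite{PPV} then showed that the same conditions
characterize compactness from $L^\infty(\R)$ into $\CMO(\R)$, and that
$L^\infty(\R)$ can be replaced by $\BMO(\R)$ when $T(1)=T^*(1)=0$
(Theorem \ref{main} below). Their proof of sufficiency combines the bump lemma
of \cite{V}, a modified martingale transform, a six-case analysis of a wavelet
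expansion, and paraproducts. Necessity is reduced to the main theorem of
\cite{V}.

Parts of this theory have since been simplified. Mitkovski and Stockdale
\cite{MS} proved an $L^2$ criterion with no additional kernel hypothesis, using
almost diagonal estimates for a continuous wavelet frame, a Schur test on the
affine group, and vanishing Carleson measures for the paraproducts; see also
\cite{FGW,BLOT}. Stockdale and Waters \cite{SW}, working with two parameters,
pass from compactness on $L^2$ to compactness from $L^\infty$ into $\CMO$ by
wavelet projections, interpolation with $H^p\to L^p$ bounds for $p<1$, and
duality.

The purpose of this paper is to prove the whole of Theorem \ref{main} without
this machinery, and without any earlier result on compactness of singular
integrals. The arguments above go through a proof of the $T(1)$ theorem again,
keeping track of small constants. We need only its statement. The other results
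we quote are the inequalities of Hilbert and of John and Nirenberg, and
Uchiyama's description of $\CMO(\R)$.

The proof rests on two observations. First, cut the line into intervals of equal
small measure with respect to $dx/(1+|x|)$, so that each of them is short or far
from the origin, and average the block diagonal part of $T$ over all shifts of
this partition. The average has a small standard kernel and small testing
constants, hence a small norm. What is left of $T$ is an integral operator which
is compact because of the size of its kernel alone (Proposition \ref{L2}).
Second, up to a small tail, the oscillation of $T(f)$ on an interval $I$ is
controlled by the $L^2$ norm of $T$ applied to a normalized piece of $f$ near
$I$. These pieces tend weakly to zero when $I$ becomes small, large or distant.
This yields both endpoint statements at once (Proposition \ref{endpoint}).

Several ingredients have precedents. Deriving compactness from a quantitative
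boundedness theorem goes back at least to \cite{FJR}. The closest strategy we
know of is that of Li, Shen, Wen, Wick and Wu \cite{LSWWW}, who localize the
essential norm of two-weight fractional Riesz transforms on curves and then
apply a boundedness theorem. Compactness criteria by testing on indicator
functions appear in \cite{V2}. Averaging over shifted partitions is a one-scale
version of the random grids of \cite{NTV}. The recovery of kernel decay from
approximate identities in Lemma \ref{kernel} follows an idea of \cite{V}. The
comparisons between $\BMO$ bounds and local bounds are vanishing versions of
classical ones \cite{J}, and the use of weakly null localized functions is
standard; see \cite{MS,HO}.

Section 2 contains the definitions, the statement of the theorem and the
classical results we use. Section 3 contains the proof, first of necessity and
then of sufficiency.

\section{Definitions and statement of the main result}

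\subsection{Definitions and notation}

\begin{notation}
Intervals are bounded and of positive length. We write $c(I)$ for the centre of
$I$, $\lambda I$ for its concentric dilate, $f_I$ for the mean of $f$ on $I$,
and $I_{t,x}$ for the interval with endpoints $t\ne x$. By $I\to\infty$ we mean
that
$$
|I|+|I|^{-1}+|c(I)|\to\infty .
$$
A function of $I$ \emph{vanishes at infinity} if it is bounded and tends to zero
as $I\to\infty$. For a function of $(t,x)$, $t\neq x$, the term refers in the
same way to $I_{t,x}\to\infty$.
\end{notation}

Throughout, $\lambda\ge5$ is a parameter. Constants $C$ do not depend on
$\lambda$ or on any interval, while constants $C_\lambda$ may depend on
$\lambda$. We use two evident facts without further mention. If $a(I)$ vanishes
at infinity, so does $a(\lambda I)$. If $0\le a\le a_\lambda+\epsilon_\lambda$
for all $\lambda$, where each $a_\lambda$ vanishes at infinity and the numbers
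$\epsilon_\lambda$ tend to zero as $\lambda\to\infty$, then $a$ vanishes at
infinity.

\begin{definition}
A function $K(t,x)$, $t\ne x$, is a standard Calder\'on-Zygmund kernel with
constant $A$ and exponent $0<\delta\le1$ if
$$
b_K(t,x):=|t-x|\,|K(t,x)|\le A
$$
and
\begin{equation}\label{smooth}
|K(t,x)-K(t',x')|\le\frac{A\rho^\delta}{|t-x|}
\quad\text{when}\quad
\rho:=\frac{|t-t'|+|x-x'|}{|t-x|}<\frac12 .
\end{equation}

Bounded functions $L,S,D:[0,\infty)\to[0,\infty)$ are admissible if
$L(r),D(r)\to0$ as $r\to\infty$ and $S(r)\to0$ as $r\to0$. A locally bounded
$K$ is a compact Calder\'on-Zygmund kernel if \eqref{smooth} holds, for some
exponent and some admissible functions, with $C\,L(|t-x|)S(|t-x|)D(|t+x|)$ in
place of $A$.
\end{definition}

Suppose that $b_K\le\beta$ at both points in \eqref{smooth}. Since
$|t'-x'|>|t-x|/2$, the left side of \eqref{smooth} is then also at most
$3\beta/|t-x|$. The geometric mean of the two bounds gives
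\begin{equation}\label{mean}
|K(t,x)-K(t',x')|\le\frac{(3A\beta)^{1/2}\rho^{\delta/2}}{|t-x|}.
\end{equation}

\begin{definition}
For $N\ge1$, let $\mathcal S_N$ be the space of $f\in C^N(\R)$ for which the
norm $\max_{0\le j,k\le N}\sup_x|x^jf^{(k)}(x)|$ is finite. A continuous linear
operator $T:\mathcal S_N\to\mathcal S_N'$ is associated with $K$ if
\begin{equation}\label{rep}
\langle T(f),g\rangle=\iint f(t)g(x)K(t,x)\,dt\,dx
\end{equation}
whenever $f,g\in\mathcal S_N$ have disjoint compact supports.
\end{definition}

Pairings are bilinear and $T^*$ is the transpose. As in \cite{PPV}, the order
$N$ may be increased when convenient. Every function in $\mathcal S_{N+1}$ is
an $\mathcal S_N$-limit of functions in $C_c^\infty$. So, after increasing $N$
by one, an $L^2$-bounded extension of $T|_{C_c^\infty}$ agrees with $T$ on
$\mathcal S_N$. For such an extension, \eqref{rep} persists for bounded $f,g$
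supported in two intervals with disjoint interiors. This follows by dominated
convergence from the elementary bound
\begin{equation}\label{adjacent}
\int_J\int_{I\setminus J}\frac{dt\,dx}{|t-x|}\le3|I|
\qquad\text{for intervals }J\subset I.
\end{equation}

\begin{definition}\label{WC}
A function $\phi\in\mathcal S_N$ is a bump adapted to $I$ if
$$
|\phi^{(k)}(x)|\le|I|^{-\frac12-k}\Big(1+\frac{|x-c(I)|}{|I|}\Big)^{-N},
\qquad 0\le k\le N.
$$
Let $w(I)$ be the supremum of $|\langle T(\phi),\varphi\rangle|$ over all bumps
$\phi,\varphi$ adapted to $I$. The operator $T$ satisfies the weak compactness
condition if there are admissible $L,S,D$ and a constant $C$ such that, for
each $\epsilon>0$, some $M\in\mathbb N$ gives $w(I)\le C(F(I;M)+\epsilon)$ for
all $I$. Here
$$
F(I;M)=L(2^{-M}|I|)\,S(2^M|I|)\,D\big(M^{-1}\rdist(I,\mathbb B_{2^M})\big),
$$
$\mathbb B_r=[-r/2,r/2]$ and $\rdist(I,J)=\diam(I\cup J)/\max(|I|,|J|)$.
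\end{definition}

This is the formulation of \cite{PPV}. It says exactly that \emph{$w$ vanishes
at infinity}. Indeed, each $F(\,\cdot\,;M)$ vanishes at infinity, which gives
one implication. For the other, take $L=D=\one_{[0,1]}$,
$S=\one_{[1,\infty)}$ and $C=1+\sup w$. Then $F(I;M)=1$ when $|I|\ge2^{-M}$ and
$I\subset\mathbb B_{2^M}$, and for large $M$ this covers all $I$ with
$w(I)>\epsilon$.

\subsection{The spaces $\BMO(\R)$ and $\CMO(\R)$}

For a distribution $u$ defined modulo constants, let
$$
\osc(u,I)=\sup\Big\{\frac{|\langle u,\psi\rangle|}{|I|}:
\psi\in C_c^\infty(I),\ |\psi|\le1,\ \int\psi=0\Big\}.
$$
If $u$ is locally integrable, then $\osc(u,I)\le|I|^{-1}\int_I|u-a|$ for every
constant $a$, and $|I|^{-1}\int_I|u-u_I|\le2\osc(u,I)$. We may therefore use
$\|u\|_{\BMO}=\sup_I\osc(u,I)$ as the norm of $\BMO(\R)$. The John-Nirenberg
inequality \cite{JN} gives
\begin{equation}\label{JN}
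\|u-u_I\|_{L^p(\lambda I)}\le C_\lambda|I|^{1/p}\|u\|_{\BMO},
\qquad 1\le p\le4.
\end{equation}
A distribution with $\sup_I\osc(u,I)<\infty$ is automatically a function in
$\BMO(\R)$: its mollifications obey the same bound, so by \eqref{JN} they are
bounded in $L^2_{\rm loc}$ modulo constants.

The space $\CMO(\R)$ is the closure of $C_0(\R)$, or equivalently of
$C_c^\infty(\R)$, in $\BMO(\R)$. By Uchiyama's characterization
\cite[p.~166]{U}, \emph{$u\in\CMO(\R)$ if and only if $\osc(u,I)$ vanishes at
infinity}.

We recall how an $L^2$-bounded operator with a standard kernel acts on a
function $f$ which is bounded or of bounded mean oscillation. Let $0\le\chi\le1$
have compact support and equal one on $\lambda I$. For $\psi\in C_c^\infty(I)$
with mean zero, set
\begin{multline*}
\langle T(f),\psi\rangle=\langle T(\chi f),\psi\rangle\\
+\iint(1-\chi(t))f(t)\psi(x)\big(K(t,x)-K(t,c(I))\big)\,dt\,dx .
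\end{multline*}
By \eqref{rep}, this does not depend on $I$ or $\chi$. It defines $T(f)$ modulo
constants, consistently with the action of $T$ on $L^2(\R)$. For $f=1$ and
smooth $\chi$ no boundedness is needed, and this is the definition of $T(1)$.

Suppose that $\|f\|_\infty\le1$, or that $\|f\|_{\BMO}\le1$ and $f_I=0$. Then
the mean of $|f|$ on $2^kI$ is $O(k)$ for $k\ge1$, so \eqref{smooth} gives the
tail estimate
\begin{equation}\label{tail}
\osc\big(T(f)-T(\chi f),I\big)
\le A\int_{\R\setminus\lambda I}\frac{|I|^\delta|f(t)|\,dt}{|t-c(I)|^{1+\delta}}
\le C_\delta A\lambda^{-\delta/2}.
\end{equation}

\subsection{Main result}

\begin{theorem}[Perfekt, Pott and Villarroya \cite{PPV}]\label{main}
For a linear operator $T$ associated with a standard Calder\'on-Zygmund kernel
$K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ has a compact extension from $L^\infty(\R)$ into $\CMO(\R)$;
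\item[(ii)] $K$ is a compact Calder\'on-Zygmund kernel, $T$ satisfies the weak
compactness condition, and $T(1),T^*(1)\in\CMO(\R)$.
\end{enumerate}
If these conditions hold and $T(1)=T^*(1)=0$, then $T$ is also compact from
$\BMO(\R)$ into $\CMO(\R)$.
\end{theorem}

\begin{remark}
The proof gives slightly more. The first condition in (ii) follows from the
second, and in the last assertion the assumption $T^*(1)=0$ can be dropped.
\end{remark}

Our main tool is the classical boundedness theorem. See \cite{DJ}, and
\cite[Section 4.3]{G} for the norm estimate.

\begin{theorem}[David and Journ\'e]\label{T1}
Let $T$ be associated with a standard kernel with constant $A$ and exponent
$\delta$. Suppose that $\|T(1)\|_{\BMO}$ and $\|T^*(1)\|_{\BMO}$ are at most
$A$, and that $|\langle T(\phi),\varphi\rangle|\le A$ for all $I$ and all bumps
$\phi,\varphi\in C_c^\infty(I)$ adapted to $I$. Then
$\|T\|_{L^2\to L^2}\le C_{\delta,N}A$.
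\end{theorem}

We also need its well-known testing form, whose deduction we include. Write
$$
\tau_T(I)=\frac1{|I|}\int_I|T(\one_I)| .
$$

\begin{corollary}\label{testing}
Let $T$ be bounded on $L^2(\R)$ and associated with a standard kernel with
constant $A$ and exponent $\delta$. If $\tau_T,\tau_{T^*}\le A$, then
$\|T\|_{L^2\to L^2}\le C_\delta A$.
\end{corollary}

\begin{proof}
By \eqref{tail}, $\osc(T(1),I)\le5\tau_T(5I)+C_\delta A$, and likewise for
$T^*$. By \eqref{adjacent}, $\int_I|T(\one_J)|\le4A|I|$ for all intervals
$J\subset I$. If $\phi,\varphi\in C_c^\infty(I)$ are bumps adapted to $I$, then
$\phi=\int_I\phi'(s)\one_{I\cap[s,\infty)}\,ds$, whence
$$
|\langle T(\phi),\varphi\rangle|\le4A|I|\,\|\phi'\|_1\|\varphi\|_\infty\le4A .
$$
Now apply Theorem \ref{T1} with $N=1$.
\end{proof}

\section{Endpoint estimates}

In this section $T$ is associated with a standard kernel $K$, with constant $A$
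and exponent $\delta$.

\subsection{Necessity of the hypotheses}

We begin with a lemma that serves both directions of the theorem.

\begin{lemma}\label{kernel}
If $T$ satisfies the weak compactness condition, then $b_K$ vanishes at infinity
and $K$ is a compact Calder\'on-Zygmund kernel.
\end{lemma}

\begin{proof}
Fix a nonnegative $\theta\in C_c^\infty(-1,1)$ with integral one. Given
$t\ne x$, let $I=I_{t,x}$, $r=|I|/\lambda$ and
$\theta_y=r^{-1}\theta((\,\cdot-y)/r)$. By \eqref{rep},
$\langle T(\theta_t),\theta_x\rangle$ is an average of values $K(t',x')$ with
$\rho\le2/\lambda$. Moreover, $|I|^{1/2}\theta_t$ and $|I|^{1/2}\theta_x$ are
$C_\lambda$ times bumps adapted to $I$. Hence, by \eqref{smooth},
$$
b_K(t,x)\le C_\lambda^2\,w(I)+A(2/\lambda)^\delta,
$$
and $b_K$ vanishes at infinity.

Let $\beta(t,x)$ be the supremum of $b_K(t',x')$ over all $(t',x')$ with
$\rho<1/2$. It also vanishes at infinity, because $I_{t',x'}\subset2I_{t,x}$ and
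$|I_{t',x'}|>|I_{t,x}|/2$. So the functions
$$
L(r)=\sup_{|t-x|\ge r}\beta^{1/6},\qquad
S(r)=\sup_{|t-x|\le r}\beta^{1/6},\qquad
D(r)=\sup_{|t+x|\ge r}\beta^{1/6},
$$
with $S(0)=0$, are admissible. Since
$\beta(t,x)^{1/2}\le L(|t-x|)S(|t-x|)D(|t+x|)$, inequality \eqref{mean} shows
that $K$ is a compact kernel with exponent $\delta/2$.
\end{proof}

\begin{proposition}\label{necessity}
In Theorem \ref{main}, (i) implies (ii).
\end{proposition}

\begin{proof}
The set $E=\{T(\phi):\phi\in C_c^\infty(\R),\ |\phi|\le1\}$ has a finite
$\epsilon$-net in $\CMO(\R)$ for every $\epsilon>0$. Therefore
$\sigma(I)=\sup_{u\in E}\osc(u,I)$ vanishes at infinity. We pass from $\sigma$
to a quantity that is the same for $T$ and $T^*$, namely
$$
\omega(I)=\sup\big\{|I|^{-1}|\langle T(\phi),\varphi\rangle|:
\phi,\varphi\in C_c^\infty(I),\ |\phi|,|\varphi|\le1\big\}.
$$
For such $\phi$ and $\varphi$, let $\tilde\varphi$ be the translate of $\varphi$
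by $\lambda|I|$. The function $\varphi-\tilde\varphi$ has mean zero, is bounded
by one and is supported in $3\lambda I$. Estimating
$\langle T(\phi),\tilde\varphi\rangle$ by the size of $K$, we get
$$
\omega(I)\le3\lambda\,\sigma(3\lambda I)+\frac{A}{\lambda-1}.
$$
Thus $\omega$ vanishes at infinity.

Next, \eqref{tail} with $f=1$ and $\chi\in C_c^\infty(2\lambda I)$ gives
$$
\osc(T(1),I)\le2\lambda\,\omega(2\lambda I)+C\lambda^{-\delta/2},
$$
and the same bound holds for $T^*(1)$. Hence $T(1),T^*(1)\in\CMO(\R)$. As
$\omega$ is bounded, Theorem \ref{T1} shows that $T$ is bounded on $L^2(\R)$.
In particular, smoothness can be dropped from the definition of $\omega$.

Finally, a bump $\phi$ adapted to $I$ satisfies $|\phi|\le|I|^{-1/2}$,
$\|\phi\|_2\le C$ and
$\|\phi\one_{\R\setminus\lambda I}\|_2\le C\lambda^{-1/2}$. Consequently
$$
w(I)\le\lambda\,\omega(\lambda I)+C\lambda^{-1/2},
$$
which proves weak compactness. The kernel condition follows from
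Lemma \ref{kernel}.
\end{proof}

\subsection{Compactness on $L^2(\R)$ by truncation of the kernel}

We first turn the hypotheses into testing conditions.

\begin{lemma}\label{vanishingtesting}
If $T$ satisfies the weak compactness condition and $T(1),T^*(1)\in\CMO(\R)$,
then $T$ is bounded on $L^2(\R)$, and $\tau_T$ and $\tau_{T^*}$ vanish at
infinity.
\end{lemma}

\begin{proof}
Boundedness follows from Theorem \ref{T1}. By symmetry it suffices to treat
$$
\tau_T(I)\le|I|^{-1}|\langle T(\one_I),\one_I\rangle|+2\osc(T(\one_I),I).
$$
Approximate $\one_{[0,1]}$ within $\lambda^{-1}$ in $L^2$ by a function in
$C_c^\infty$, and rescale to $I$. This bounds the first term by
$C_\lambda w(I)+C\lambda^{-1}$. For the second, \eqref{tail} with
$\chi=\one_{\lambda I}$ gives
$$
\osc(T(\one_I),I)\le\osc(T(1),I)
+\frac1{|I|}\int_I\int_{\lambda I\setminus I}|K(t,x)|\,dt\,dx
+C\lambda^{-\delta/2}.
$$
The middle term equals
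$$
\int_{\mathbb B_1}\int_{\mathbb B_\lambda\setminus\mathbb B_1}
b_K\big(c(I)+|I|t,\,c(I)+|I|x\big)\,\frac{dt\,dx}{|t-x|},
$$
which vanishes at infinity by Lemma \ref{kernel}, \eqref{adjacent} and dominated
convergence.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{L2}
If $T$ is bounded on $L^2(\R)$ and $b_K$, $\tau_T$, $\tau_{T^*}$ vanish at
infinity, then $T$ is compact on $L^2(\R)$.
\end{proposition}

\begin{proof}
Let $d\mu=dy/(1+|y|)$ and fix $0<\epsilon<1$. On any family of intervals for
which $|I|+|I|^{-1}+|c(I)|$ is bounded, $\mu(I)$ is bounded away from zero. So
there is $0<\eta<1$ such that
\begin{equation}\label{thin}
b_K(t,x),\ \tau_T(I_{t,x}),\ \tau_{T^*}(I_{t,x})\le\epsilon
\qquad\text{whenever }\mu(I_{t,x})\le\eta .
\end{equation}
Put
$$
m(t,x)=\max\Big(0,\,1-\frac{\mu(I_{t,x})}{\eta}\Big).
$$
Let $H$ be the integral operator with kernel $(1-m)K$, and let $R=T-H$, which is
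associated with $mK$. We show that $H$ is compact and that $R$ is small.

\smallskip
1) \emph{$H$ is compact.} Let $r=1+|t|+|x|$. If $|t-x|<r/4$, then $1+|y|\ge r/4$
on $I_{t,x}$, and so $1-m\le4|t-x|/(\eta r)$. The last inequality is trivial if
$|t-x|\ge r/4$. Therefore
\begin{equation}\label{far}
|(1-m)K|(t,x)\le\frac4\eta\,\frac{b_K(t,x)}{1+|t|+|x|}.
\end{equation}
The part of this kernel where $|t|+|x|\le M$ defines a Hilbert-Schmidt operator.
By Hilbert's inequality, the kernel $(|t|+|x|)^{-1}$ defines a bounded operator
on $L^2(\R)$. So the remaining part has norm at most
$C\eta^{-1}\sup_{|t|+|x|>M}b_K$, which tends to zero as $M\to\infty$.

\smallskip
2) \emph{The kernel of $R$ is small.} By \eqref{thin}, $b_{mK}\le\epsilon$
everywhere. Where $m>0$ we have $\mu(I_{t,x})<\eta<1$, so $\log(1+|y|)$ varies
by less than one on $I_{t,x}$. At such points,
$$
\eta>\mu(I_{t,x})\ge\frac{|t-x|}{3(1+|x|)},
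\qquad\text{hence}\qquad
|\partial_xm|=\frac1{\eta(1+|x|)}\le\frac3{|t-x|},
$$
and likewise for $\partial_tm$. Integrating along a segment gives
$|m(t,x)-m(t',x')|\le6\rho$ when $\rho<1/2$. Thus $mK$ satisfies \eqref{smooth}
with constant $7A$. By \eqref{mean}, $mK$ is a standard kernel with exponent
$\delta/2$ and constant $\epsilon+(21A\epsilon)^{1/2}$.

\smallskip
3) \emph{The testing constants of $R$ are small.} For $0\le s<1$, cut the line
at the points $y$ where $\int_0^yd\mu\in\eta(\mathbb Z+s)$. This gives a locally
finite partition $\mathcal P_s$ into intervals of $\mu$-measure $\eta$. The set
of $s$ for which $t$ and $x$ lie in different intervals of $\mathcal P_s$ has
Lebesgue measure
$$
\min\big(1,\mu(I_{t,x})/\eta\big)=1-m(t,x).
$$
For any interval $I$ and any $g$ with $|g|\le\one_I$, we have
$$
\langle T(\one_I),g\rangle
=\sum_{J\in\mathcal P_s}\langle T(\one_{I\cap J}),g\one_J\rangle
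+\sum_{\substack{J,J'\in\mathcal P_s\\ J\ne J'}}
\int_{J'}\int_{I\cap J}K(t,x)g(x)\,dt\,dx .
$$
By \eqref{thin}, the first sum has modulus at most
$\sum_J\epsilon|I\cap J|=\epsilon|I|$. The average in $s$ of the second sum is
$\langle H(\one_I),g\rangle$, by Fubini's theorem, which applies because of
\eqref{far}. Hence $|\langle R(\one_I),g\rangle|\le\epsilon|I|$, that is,
$\tau_R\le\epsilon$. Since $m$ is symmetric, also $\tau_{R^*}\le\epsilon$.

\smallskip
By 1), $R$ is bounded on $L^2(\R)$. By 2), 3) and Corollary \ref{testing},
$\|T-H\|_{L^2\to L^2}\le C\epsilon^{1/2}$, where $C$ depends only on $A$ and
$\delta$. So $T$ is a norm limit of compact operators.
\end{proof}

\subsection{Sufficiency of the hypotheses: passage to the endpoint}

\begin{proposition}\label{endpoint}
Suppose that $T$ is compact on $L^2(\R)$. Then $T$ is compact from
$L^\infty(\R)$ into $\CMO(\R)$. If $T(1)=0$, it is also compact from $\BMO(\R)$
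into $\CMO(\R)$.
\end{proposition}

\begin{proof}
In the first case let $X=L^\infty(\R)$ and $f^I=f$. In the second let
$X=\BMO(\R)$ and $f^I=f-f_I$. In both cases $T(f)=T(f^I)$. For $\|f\|_X\le1$,
estimate \eqref{tail} and the Cauchy-Schwarz inequality give
\begin{equation}\label{local}
\osc(T(f),I)\le\|T(u)\|_2+C\lambda^{-\delta/2},
\qquad u=|I|^{-1/2}f^I\one_{\lambda I}.
\end{equation}
Moreover, trivially in the first case and by \eqref{JN} in the second,
\begin{equation}\label{Lp}
\|u\|_p\le C_\lambda|I|^{\frac1p-\frac12},\qquad 1\le p\le4 .
\end{equation}
In particular, $T$ is bounded from $X$ into $\BMO(\R)$.

We claim that if $\|f_n\|_X\le1$, then $\osc(T(f_n),I_n)\to0$ in each of the
following situations:
\begin{enumerate}
\item[(a)] $I_n\to\infty$;
\item[(b)] the endpoints of $I_n$ converge to those of an interval, and
$f_n\to0$ weakly in $L^2(J)$ for every interval $J$.
\end{enumerate}
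Fix $\lambda$, and let $u_n$ be the function in \eqref{local} for $f_n$ and
$I_n$. It suffices to prove that $u_n\to0$ weakly in $L^2(\R)$. Indeed,
compactness then gives $\|T(u_n)\|_2\to0$, and $\lambda$ is arbitrary. As
$(u_n)$ is bounded in $L^2(\R)$, we need only check that
$\langle u_n,g\rangle\to0$ for $g\in C_c^\infty(\R)$.

In case (a), passing to subsequences, we may assume that $|I_n|\to0$, or that
$|I_n|\to\infty$, or that $|I_n|$ is bounded and $|c(I_n)|\to\infty$. By
\eqref{Lp}, the first alternative gives $\|u_n\|_1\to0$ and the second gives
$\|u_n\|_4\to0$. In the third, the supports of $u_n$ and $g$ are eventually
disjoint. In case (b), all $\lambda I_n$ lie in one interval $J$, and the
functions $|I_n|^{-1}\one_{I_n}$ and $|I_n|^{-1/2}g\one_{\lambda I_n}$ converge
in the norm of $L^2(J)$. Their pairings with $f_n$ therefore tend to zero, and
so does $\langle u_n,g\rangle$. This proves the claim.

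Case (a) with $f_n$ independent of $n$ shows that $T(X)\subset\CMO(\R)$. To
prove compactness, let $\|f_n\|_X\le1/2$. If $X=\BMO(\R)$, choose
representatives with mean zero on $[0,1]$. Then $(f_n)$ is bounded in every
$L^2(J)$. After passing to a subsequence, it converges weakly in every $L^2(J)$
to a function $f$. We have $\|f\|_X\le1/2$, since both norms are suprema of
pairings with test functions. If $\|T(f_n-f)\|_{\BMO}$ did not tend to zero,
there would be intervals $I_n$ with $\osc(T(f_n-f),I_n)$ bounded away from zero
along a subsequence. Along a further subsequence, $f_n-f$ and $I_n$ would
satisfy (a) or (b), contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{necessity} shows that (i) implies (ii). If (ii) holds, then $T$
is compact on $L^2(\R)$ by Lemmas \ref{kernel} and \ref{vanishingtesting} and
Proposition \ref{L2}. Proposition \ref{endpoint} now gives (i) and the last
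assertion.
\end{proof}

\end{document}
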